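\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Generic shock formation below $C^2$ for the full Euler equations: Large periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
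\maketitle

\begin{abstract}
Every non-constant periodic flow of an isentropic polytropic gas in one dimension forms a shock. For variable entropy this is false: Temple and Young constructed sound waves that never break. We prove that such flows are exceptional. For every adiabatic exponent and every $C^2$ entropy profile, the periodic data that form a shock are open and dense in $C^{1,\beta}$ for each $\beta<1$ and in $H^s$ for $3/2<s<2$. No smallness is assumed. More precisely, a random ripple of frequency $n$ and slope $n^{-\alpha}$, $\alpha<1$, makes any given flow break before time $n^{\alpha+\ep}$ with overwhelming probability. We also prove that the density of a classical periodic solution is bounded above and below uniformly in time. The proof uses no stability property of the given flow. It combines a covering estimate for families of solutions, an interaction estimate for triples of solutions, and concentration of measure.
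\end{abstract}

\section{Introduction}

We study the full Euler equations of gas dynamics on $\T=\R/\mathbb Z$, written in Lagrangian coordinates:
\begin{equation}\label{E}
\begin{cases}
v_t-u_x=0,\quad u_t+p_x=0,\quad S_t=0, & (t,x)\in\R^+\times\T,\\
(v,u,S)(0,x)=(v_0,u_0,S)(x), & x\in\T.
\end{cases}
\end{equation}
Here $v>0$ is the specific volume, $u$ the velocity, $S=S(x)$ the entropy, and $p=\mathrm e^{S}v^{-\gamma}$ the pressure, with $\gamma>1$. Data of class $C^1$ with $v_0>0$ generate a unique $C^1$ solution on a maximal interval $[0,T_*)$. We say that \emph{a shock forms} if $T_*<\infty$. By Theorem \ref{th3} below, this always means that the gradient blows up while $v$, $1/v$ and $u$ stay bounded.

\subsection{Motivations and Previous Results}

For constant entropy the picture is complete. Lax \cite{Lax} showed that compression leads to blow-up in genuinely nonlinear systems of two equations. Chen, Pan and Zhu \cite{CPZ} removed the smallness assumption for all $\gamma>1$: a solution is global exactly when both Riemann invariants are initially nondecreasing. On the circle this gives the following.

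\begin{theorem}[\cite{Lax,CPZ}]\label{th0}
If $S$ is constant, then every non-constant periodic $C^1$ datum forms a shock.
\end{theorem}

For systems of three or more equations, the classical results of John \cite{John} and Liu \cite{Liu} treat small localized data, whose waves eventually separate. Localization also plays an essential role in the recent three-dimensional theorem of Klainerman, Wang, Yang and Yu \cite{KWYY}. For large non-isentropic data, blow-up is known when the initial compression exceeds a threshold that depends on the entropy and on the size of the data \cite{C11,CYZ,CPZ,CCZ}. These criteria do not apply to small perturbations of a flow that stays below the threshold.

On the circle the waves never separate. Sound is reflected by the entropy profile again and again, and the reflections can balance the steepening. This mechanism was identified in weakly nonlinear asymptotics by Majda and Rosales \cite{MR} and Pego \cite{Pego}. Temple and Young \cite{TY} then proved that for generic entropy profiles the Euler equations have shock-free solutions, periodic in space and time, which contain genuine compressions. They asked whether this shock-free regime is the regime of ordinary sound. Numerical evidence for non-breaking waves is given in \cite{KR}.

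Thus Theorem \ref{th0} fails for variable entropy, and one is led to ask:
\begin{center}
\emph{Does a typical periodic flow of arbitrary size form a shock?}
\end{center}
We give a positive answer in all H\"older and Sobolev classes of classical solutions with fewer than two derivatives.

\subsection{Main results}

We call a Banach space $X$ \emph{admissible} if $C^{1,\beta}(\T)\hookrightarrow X\hookrightarrow C^1(\T)$ for some $\beta\in(0,1)$. Examples are $C^{1,\beta}$ with $0<\beta<1$, $H^s$ with $3/2<s<2$, and the Besov spaces $B^s_{r,q}$ with $1+1/r<s<2$.

\begin{theorem}\label{th1}
Let $\gamma>1$ and let $X$ be admissible.
\begin{enumerate}
\item For every $S\in C^2(\T)$, the data that form a shock are open and dense in $\{(v_0,u_0)\in X^2: v_0>0\}$.
\item If $C^2(\T)$ is dense in $X$, for instance if $X=H^s$, then the data that form a shock are open and dense in $\{(v_0,u_0,S)\in X^3:v_0>0\}$.
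\end{enumerate}
\end{theorem}

Density follows from a quantitative statement. Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\int\chi=0$, and fix $\alpha\in(0,1)$. For $n\in\mathbb N$ and $z\in[0,1]^n$, define the periodic function
\begin{equation}\label{ripple}
\Theta_n^z(x)=n^{-1-\alpha}\sum_{i=1}^n z_i\,\chi(nx-i+1),\qquad 0\le x\le1 .
\end{equation}
It satisfies $\|\Theta_n^z\|_{C^{1,\beta}}\le Cn^{\beta-\alpha}$ for $0\le\beta<1$.

\begin{theorem}\label{th2}
Let $\gamma>1$, $\ep>0$, and $\|S\|_{C^2}+\|(v_0,u_0)\|_{C^1}+\|1/v_0\|_{L^\infty}\le M$ with $v_0>0$. There is $n_0=n_0(\gamma,M,\chi,\alpha,\ep)$ such that, for $n\ge n_0$,
\[
T_*\big(v_0,\,u_0+\Theta_n^z,\,S\big)\le n^{\alpha+\ep}
\]
for all $z\in[0,1]^n$ outside a closed set of Lebesgue measure at most $\exp(-n^{1-\ep})$.
\end{theorem}

The proof needs estimates that do not deteriorate with time.

\begin{theorem}\label{th3}
Let $\gamma>1$ and $\|(v_0,u_0,S)\|_{C^1}+\|1/v_0\|_{L^\infty}\le M$ with $v_0>0$. There is $C=C(\gamma,M)$ such that
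\begin{align}
C^{-1}\le v\le C,\quad |u|\le C&\qquad\text{for } 0\le t<T_*,\label{u1}\\
|v_x|+|u_x|\le C&\qquad\text{for } 0\le t<T_*-1.\label{u2}
\end{align}
\end{theorem}

Shock formation is also typical in the sense of measure.

\begin{corollary}\label{co1}
Let $S\in C^2$, $v_0,u_0\in C^1$, $v_0>0$ and $\delta>0$. Let $z^{(j)}\in[0,1]^{2^j}$, $j\ge1$, be independent and uniformly distributed. Then the datum
\[
\Big(v_0,\ u_0+\delta\sum_{j\ge1}\Theta_{2^j}^{z^{(j)}},\ S\Big)
\]
forms a shock almost surely. For fixed $S\in C^2$, shock formation is therefore prevalent, in the sense of \cite{HSY}, in every admissible space.
\end{corollary}

\begin{remark}
Every global classical periodic solution with $C^2$ entropy is thus destroyed by arbitrarily small perturbations of the velocity in any admissible space. This applies to the solutions of \cite{TY} whenever their entropy is $C^2$.
\end{remark}

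\begin{remark}
The exponent $\alpha$ in the time bound of Theorem \ref{th2} cannot be lowered. For a constant state with constant entropy, Lax's Riccati equation gives $T_*\gtrsim n^\alpha$.
\end{remark}

\begin{remark}
The $L^\infty$ bounds of \cite{CYZ,CPZ} assume that the entropy has finite total variation on the line, which excludes non-constant periodic profiles. On the line, the optimal lower bound for the density is of order $(1+t)^{-1}$ \cite{C17,C19}. Estimate \eqref{u1} shows that on the circle both bounds are uniform.
\end{remark}

\subsection{Difficulties and Strategies for the proof of Theorem \ref{th2}}

The ripple \eqref{ripple} has slope $n^{-\alpha}$, so it needs a time of order $n^\alpha$ to steepen. Nothing is known about the dynamics of the underlying flow. Gronwall's inequality keeps the perturbed solution close to the unperturbed one only for a time of order $\log n$. We therefore do not approximate the perturbed solution. We compare many perturbed solutions with one another.

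\medskip\noindent{\bf A model.} Consider the reduced Ostrovsky equation
\begin{equation}\label{O}
w_t+ww_x=\pa_x^{-1}w .
\end{equation}
The difference of two solutions is transported, up to a source of the size of its primitive. Proposition \ref{red} shows that the Euler equations have the same structure. Suppose that many of the perturbed solutions survive until a time $T$ with $n^\alpha\ll T\ll n$.

\medskip\noindent{\bf Step 1.} Over a time $T$ the source changes the primitive by a function of controlled total variation, and transport does not increase total variation. As a result, the surviving solutions fall into only $\exp(T^{1+})$ classes whose members stay close until time $T$. The parameter $z$ has $n\gg T$ coordinates, so some class is still very large.

\medskip\noindent{\bf Step 2.} For two members of a class, let $\Psi$ be the time average of the part of their $L^1$ distance that lies above a fixed height $\lambda$. The absence of shocks forces $\Psi$ to satisfy the triangle inequality, up to a small error. This is where genuine nonlinearity is used.

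\medskip\noindent{\bf Step 3.} The quantity $\Psi$ vanishes for very close solutions. Concentration of measure lets us chain such pairs together, scale by scale. It follows that $\Psi$ is small for a typical pair in a large class. But the $L^1$ distance is almost conserved, and for a typical pair it is larger than $\lambda$. This is a contradiction.

\medskip
Several ingredients have classical origins. The maximum principle in Section \ref{sec3} is of the type found by Chen \cite{C17,C19}. The use of a shift in Proposition \ref{red} is familiar from $L^1$ stability theory \cite{Br}. The functional in Proposition \ref{tri} is a variant of the interaction identities of Tartar \cite{Ta} and Bony \cite{Bo}. Counting orbits that stay close goes back to Bowen \cite{Bow}, and covering numbers were estimated for scalar conservation laws by De Lellis and Golse \cite{DG}.

\subsection{Organization of the paper}

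Section \ref{sec2} contains notation and three general lemmas. Theorem \ref{th3} is proved in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} carry out Steps 1 and 2. In Section \ref{sec6} we prove Theorems \ref{th2} and \ref{th1}. The Appendix contains the proof of Corollary \ref{co1}.

\section{Preliminaries}\label{sec2}

{\bf Notation.} Constants $C$, and the constants in $O(\cdot)$, may depend on $\gamma$, $M$ and $\chi$, but never on time or on $n$. We write $|\cdot|$ also for Lebesgue measure. We set
\[
c=\sqrt{-p_v}=\sqrt{\gamma p/v},\qquad h=\frac{2cv}{\gamma-1},\qquad \pa_\pm=\pa_t\pm c\,\pa_x .
\]
Then $h_v=-c$, and classical solutions satisfy
\begin{equation}\label{riem}
\pa_+(u+h)=\frac{S'ch}{2\gamma}.
\end{equation}
They conserve $\int v\dd x$, $\int u\dd x$ and the energy $\int\big(\frac12u^2+\frac{\gamma-1}{4\gamma}h^2\big)\dd x$. The system is invariant under the \emph{reflection} $(x,u)\mapsto(-x,-u)$, which exchanges $\pa_+$ and $\pa_-$.

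We use the standard $C^1$ theory \cite{LY}, \cite[Section 7.8]{Da}. Besides existence and uniqueness, it says that if $T_*<\infty$, then $\|(v,u)(t)\|_{C^1}+\|1/v(t)\|_{L^\infty}$ is unbounded on $[0,T_*)$. It also says that the differentiated equations hold along characteristics.

\begin{lemma}\label{bv}
Let $R,\Gamma\ge1$ and $0<\delta\le1/2$. Consider the functions $F:[0,1]\to\R^2$ that are bounded by $R$, are $R$-Lipschitz, and lie within uniform distance $R\delta$ of a function of total variation at most $\Gamma\delta$. They can be divided into at most $\delta^{-C_R\Gamma}$ sets of uniform diameter at most $C_R\delta$.
\end{lemma}

\begin{proof}
Take a grid with at most $C/\delta$ points and mesh at most $\delta$. Move along the grid, and start a new step whenever the approximating function differs by more than $\delta$ from its value at the start of the current step. There are at most $\Gamma+1$ steps. Round the starting values to $\delta\mathbb Z^2$. The resulting step function is within $C_R\delta$ of $F$, and there are at most $(C_R/\delta)^{3(\Gamma+1)}$ such step functions.
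\end{proof}

The next lemma is Marton's inequality \cite{Ma}; see also \cite[Chapter 8]{BLM}.

\begin{lemma}[\cite{Ma}]\label{marton}
Let $\mu$ be a product probability measure on $\Omega_1\times\dots\times\Omega_n$. Let $F$ be a measurable function that changes by at most $\delta$ when one coordinate is changed. Then every probability measure $\nu\ll\mu$ satisfies
\[
\Big|\int F\dd\nu-\int F\dd\mu\Big|\le\delta\sqrt{n\,\mathcal H(\nu|\mu)/2},\qquad \mathcal H(\nu|\mu)=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\dd\nu .
\]
\end{lemma}

A \emph{box} is a product $Q$ of $n$ nondegenerate intervals. Let $N$ be even, and cut each side of $Q$ into $N$ equal cells, numbered $1,\dots,N$. Grouping the cells of every side as
\[
\{1,2\},\{3,4\},\dots,\{N-1,N\}\qquad\text{or as}\qquad\{1\},\{2,3\},\dots,\{N\}
\]
gives two partitions $\mathcal P_1$ and $\mathcal P_2$ of $Q$ into smaller boxes. Let $\mu_k$ be the law of $(z,z')$, where $z$ is uniform in $Q$ and $z'$ is a fresh uniform point of the box of $\mathcal P_k$ containing $z$. This measure is symmetric, and it is a product over the $n$ pairs $(z_i,z_i')$.

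\begin{lemma}\label{chain}
Let $E\ge0$, and let $F\ge0$ be bounded and measurable on $Q^2$, with $F(z,z'')\le F(z,z')+F(z',z'')+E$. Then
\[
\frac1{|Q|^2}\iint_{Q^2}F\le4N\Big(\max_{k=1,2}\int F\dd\mu_k+E\Big).
\]
\end{lemma}

\begin{proof}
On each side, let $R_k$ exchange by translation the cells that are paired in $\mathcal P_k$, and fix the unpaired cells. The map $R_2R_1$ permutes the $N$ cells cyclically.

Let $z^0$ be uniform in $Q$, and let $l_1,\dots,l_n$ be independent and uniform in $\{0,\dots,N-1\}$. Apply $R_1$ and $R_2$ alternately to the $i$-th coordinate, and stop after $2l_i$ moves. This gives points $z^0,\dots,z^{2N-2}$, each uniform in $Q$. The cells containing the coordinates of $z^{2N-2}$ are uniform and independent of $z^0$. Resample each coordinate within its cell to obtain $z^{2N-1}$, which is uniform and independent of $z^0$.

Consecutive points lie in a common box of $\mathcal P_1$ or $\mathcal P_2$, alternately. Insert between them a fresh uniform point of that box. The resulting chain has fewer than $4N$ links, each with law $\mu_1$ or $\mu_2$. Apply the hypothesis along the chain and take expectations.
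\end{proof}

\section{Uniform Estimates for Periodic Solutions}\label{sec3}

In this section $S\in C^1$ suffices.

\subsection{Proof of Theorem \ref{th3}}

Write $c=mp^\kappa$, where $m=\sqrt\gamma\,\mathrm e^{-S/(2\gamma)}$ and $\kappa=\frac{\gamma+1}{2\gamma}$. Set
\[
a=m^2\Big(u_x+\frac{p_x}c\Big),\quad b=m^2\Big(u_x-\frac{p_x}c\Big),\quad k=\frac{\gamma+1}{4m^2v},\quad \omega=\frac{\gamma-1}{\gamma+1}\,mm'h .
\]
Since $p_x/c=m^{-1}\pa_x\big(p^{1-\kappa}/(1-\kappa)\big)$ and $p_t=-c^2u_x$, we have
\[
\Big(\frac a{m^2}\Big)_t+\Big(\frac{ca}{m^2}\Big)_x=-\frac{m'}m\,cu_x,\qquad c_x=\frac{m'}m\,c+\frac{\gamma+1}{2v}\,\frac{p_x}c .
\]
These identities and their reflections give
\begin{equation}\label{ab}
\pa_+a=-k(a-b)(a-\omega),\qquad \pa_-b=-k(b-a)(b+\omega).
\end{equation}

\noindent{\bf Upper bound for the density.} Fix $t<T_*$ and let $\bar h=\max_{[0,t]\times\T}h$. By \eqref{ab}, $\pa_+a\le0$ wherever $a\ge\max(b,|\omega|)$, and $\pa_-b\le0$ wherever $b\ge\max(a,|\omega|)$. Let $M_0$ bound $a$ and $b$ at time $0$, and $|\omega|$ on $[0,t]\times\T$. For $\delta>0$ there can then be no first time $s\le t$ at which $\max(a,b)$ reaches $M_0+\delta(1+s)$. Hence
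\begin{equation}\label{oneside}
a,b\le C(1+\bar h)\qquad\text{on }[0,t]\times\T .
\end{equation}
As $h_x=p_x/c-m'h/m$, it follows that $(u\pm h)_x\le L:=C(1+\bar h)$.

If a periodic function $f$ satisfies $f'\le L$, then $|f|\ge\frac12\|f\|_{L^\infty}$ on an interval of length $\min\big(1,\|f\|_{L^\infty}/(2L)\big)$. Therefore
\[
\|f\|_{L^\infty}\le C\big(\|f\|_{L^2}+L^{1/3}\|f\|_{L^2}^{2/3}\big).
\]
Apply this to $u\pm h$, whose $L^2$ norms are bounded by the energy. We get $\bar h\le C(1+\bar h)^{1/3}$. Consequently
\begin{equation}\label{up}
|u|+h+1/v\le C,\qquad a,b\le C\qquad\text{for }t<T_* .
\end{equation}

\noindent{\bf Lower bound for the density.} By \eqref{up}, $v_t=u_x\le C_2$ for some constant $C_2>0$. Suppose that $V:=v(t_0,x_0)\ge2\max v_0$, and put $\theta=V/(2C_2)$. Then $\theta\le t_0$, and $v(t,x_0)\ge V/2$ for $t\in[t_0-\theta,t_0]$. Integrating $u_t+p_x=0$ gives, for every $x\in[x_0,x_0+1]$,
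\[
\int_{t_0-\theta}^{t_0}p(t,x)\dd t\le\int_{t_0-\theta}^{t_0}p(t,x_0)\dd t+2\|u\|_{L^\infty}\le C\theta V^{-\gamma}+C .
\]
Jensen's inequality and the conservation of $\int v\dd x$ give $\int p\dd x\ge C^{-1}$. Integrating in $x$, we obtain $1\le C(V^{-\gamma}+V^{-1})$. So $V\le C$, which proves \eqref{u1}.

\medskip\noindent{\bf Gradient bound.} Since $\pa_+\log p^{\kappa/2}=-kb$, equations \eqref{ab} yield
\[
\pa_+(-p^{\kappa/2}a)=p^{\kappa/2}k\big(a^2-\omega(a-b)\big),\qquad
\pa_-(-p^{\kappa/2}b)=p^{\kappa/2}k\big(b^2+\omega(b-a)\big).
\]
Let $Y(t)=\max_x\max(0,-p^{\kappa/2}a,-p^{\kappa/2}b)$. By \eqref{u1} and \eqref{up}, $|a|+|b|\le C(1+Y)$. When $Y(t)>0$, follow the characteristic issuing from a point where the maximum is attained. This shows that the lower right Dini derivative of $Y$ is at least $C^{-1}Y^2-C(1+Y)$. Thus, once $Y$ exceeds a large constant, the solution cannot survive for one more unit of time. This proves \eqref{u2}. \qed

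\subsection{Passage to the limit}

Fix a constant $C_*$. We say that a solution is \emph{controlled} on $[0,T]$ if $T_*>T$ and
\[
\|(v,u)(t)\|_{C^1}+\|1/v(t)\|_{L^\infty}\le C_*\qquad\text{for }0\le t\le T.
\]

\begin{lemma}\label{closed}
The data $(v_0,u_0,S)$ whose solution is controlled on $[0,T]$ form a closed set in $C^1$.
\end{lemma}

\begin{proof}
Take a convergent sequence of such data. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges uniformly to a Lipschitz solution on $[0,T]$ with the same bounds.

Lipschitz solutions are unique. Indeed, the difference $(V,U)$ of two of them satisfies $V_t=U_x$ and $U_t=(\bar c^2V)_x$, where
\begin{equation}\label{cbar}
\bar c^2=-\int_0^1p_v(v+\theta V,x)\dd\theta
\end{equation}
is positive and Lipschitz. So Gronwall's inequality applies to $\int(U^2+\bar c^2V^2)\dd x$.

The classical solution with the limiting datum therefore obeys the bounds for $t<\min(T,T_*)$. The continuation criterion gives $T_*>T$, and the claim follows.
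\end{proof}

\section{Differences of Solutions}\label{sec4}

In this section all solutions are controlled on $[0,T]$, with $T\ge1$. They have the same entropy $S\in C^2$ and the same values of $\int v\dd x$ and $\int u\dd x$. Constants may depend on $C_*$.

To each solution we attach potentials $\xi,\pi$ on $[0,T]\times\R$, vanishing at $(0,0)$, by
\[
\xi_x=v,\quad\xi_t=u,\qquad\pi_x=u,\quad\pi_t=-p .
\]
Given a reference solution $(v,u)$ and a second solution $(\tilde v,\tilde u)$, write
\[
V=\tilde v-v,\quad U=\tilde u-u,\quad\Xi=\tilde\xi-\xi,\quad\Pi=\tilde\pi-\pi .
\]
These functions are periodic in $x$. We measure distances, and diameters, at time $t$ by
\[
\dist_t=\|\Xi(t)\|_{L^\infty}+\|\Pi(t)\|_{L^\infty}.
\]
Since $V_x$ and $U_x$ are bounded, interpolation gives
\begin{equation}\label{interp}
|V|^2+|U|^2\le C\dist_t .
\end{equation}
With $c$ and $\pa_\pm$ taken from the reference solution, we set
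\begin{gather*}
A=c^{-1/2}U-c^{1/2}V,\qquad B=c^{-1/2}U+c^{1/2}V,\qquad q=\frac{p_{vv}}{4c^{3/2}}\ge C^{-1},\\
\phi=c^{-1/2}\Pi-c^{1/2}\Xi,\qquad\psi=c^{-1/2}\Pi+c^{1/2}\Xi .
\end{gather*}

\subsection{Reduction to the Burgers Equation}

\begin{proposition}\label{red}
Suppose that $\dist_t\le D\le1$ on a time interval. Then on that interval there are periodic $C^1$ functions $w=A+O(D)$ and $w'=B+O(D)$ such that
\begin{equation}\label{burg}
w_t+\Big(cw+\frac q2w^2\Big)_x=O(D),\qquad w'_t+\Big(-cw'+\frac q2w'^2\Big)_x=O(D).
\end{equation}
\end{proposition}

\begin{proof}
By reflection it suffices to construct $w$. Note that $A,B=O(\sqrt D)$ by \eqref{interp}, and that all first derivatives of both solutions are bounded. Directly from the definitions,
\begin{equation}\label{pot}
\phi_x=A+O(D),\qquad\psi_x=B+O(D),\qquad\pa_+\psi=2cB+O(D).
\end{equation}
We also have $c_v=-2qc^{1/2}$ and $V=(B-A)/(2c^{1/2})$, so that
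\begin{equation}\label{dc}
\tilde c-c=q(A-B)+O(D).
\end{equation}

\noindent{\bf The equation for $A$.} We have $V_t=U_x$ and $U_t=(c^2V)_x-p_{vv}VV_x+O(D)$. It follows that
\begin{equation}\label{eqA}
\pa_+A+c_xA+q(A-B)(A_x-B_x)+\frac{\pa_-c}{2c}\,B=O(D).
\end{equation}
In particular $\pa_+A=O(\sqrt D)$ and, by reflection, $\pa_-B=O(\sqrt D)$.

Let $R=\tilde u+\tilde h$. Then $R_x=\tilde u_x-\tilde c\tilde v_x+S'\tilde h/2$, while
\[
\frac{\pa_-c}{2c}=-qc^{-1/2}(u_x-cv_x)-\frac{S'c}4,\qquad A_x=c^{-1/2}(U_x-cV_x)+O(\sqrt D).
\]
Put $\cD=\pa_++qA\,\pa_x$ and $\eta=S'\big(\frac c{4q}-\frac h{2c^{1/2}}\big)$. The function $\eta$ is bounded in $C^1$ because $S\in C^2$. Equation \eqref{eqA} becomes
\begin{equation}\label{eqA2}
\cD A+c_xA+q(B-A)B_x-qB\big(c^{-1/2}R_x+\eta\big)=O(D).
\end{equation}
We remove the last two terms on the left with correctors of size $O(D)$.

\medskip\noindent{\bf First corrector.} Let $k_1=\frac q{2c}\big(\frac12B^2-AB\big)$. Since $\pa_+B=2cB_x+O(\sqrt D)$ and $\pa_+A=O(\sqrt D)$,
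\[
\cD k_1=q(B-A)B_x+O(D).
\]

\noindent{\bf Second corrector.} Let $\sigma=q\psi/(2c)$. By \eqref{pot},
\[
\sigma=O(D),\qquad\sigma_x=O(\sqrt D),\qquad\cD\sigma=qB+O(D).
\]
Let a star denote evaluation at $(t,x-\sigma(t,x))$. By \eqref{riem}, $R_t+\tilde cR_x=f$, where $f$ is Lipschitz in $x$. Using \eqref{dc}, we find
\begin{align*}
\cD R&=f+(c+qA-\tilde c)R_x=f+qBR_x+O(D),\\
\cD(R^*)&=f^*+(c+qA-\tilde c^*-\cD\sigma)(R_x)^*=f+O(D).
\end{align*}
Hence $k_2=c^{-1/2}(R^*-R)-\eta\sigma$ is $O(D)$ and satisfies
\[
\cD k_2=-qB\big(c^{-1/2}R_x+\eta\big)+O(D).
\]

Now set $w=A+k_1+k_2$. By \eqref{eqA2}, $\cD w+c_xA=O(D)$. Since $w_x$ is bounded and $w-A=O(D)$, this is the first equation in \eqref{burg}.
\end{proof}

\subsection{Covering Families of Solutions}

\begin{lemma}\label{step}
There is $C_1\ge2$ with the following properties.
\begin{enumerate}
\item $\dist_t\le C_1\dist_{t_0}$ for $t_0\le t\le t_0+1$.
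\item Let $L\ge1$, $t_0\le t_1\le t_0+L$ and $0<D_0\le D\le1/2$. Suppose that a family of solutions has diameter at most $D_0$ at time $t_0$, and at most $D$ throughout $[t_0,t_1]$. Then it can be divided into at most $D_0^{-CLD/D_0}$ subfamilies of diameter at most $C_1D_0$ at time $t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\bar c$ as in \eqref{cbar}, we have $\Xi_t=\Pi_x$ and $\Pi_t=\bar c^2\Xi_x$. Thus
\[
(\pa_t\pm\bar c\,\pa_x)(\Pi\mp\bar c\,\Xi)=O(|\Xi|),
\]
and the first statement follows from Gronwall's inequality.

For the second, fix one member of the family as the reference and take any other member. Let $y(x)$ be the position at time $t_0$ of the trajectory of the velocity $c+qw/2$ that passes through $(t_1,x)$. The map $y$ is increasing and $y(1)=y(0)+1$. By \eqref{burg},
\[
\int_0^xw(t_1)=\int_{y(0)}^{y(x)}w(t_0)+\iint_{\Omega_x}O(D),\qquad0\le x\le1,
\]
where $\Omega_x$ is the region between the two trajectories. These regions increase with $x$, and $|\Omega_1|\le L$. So the last term has total variation at most $CDL$.

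Since $w=\phi_x+O(D)$, we conclude that $\phi(t_1,x)-\phi(t_0,y(x))$ has total variation at most $CDL$ on $[0,1]$. It is also $O(D)$, and $\phi(t_0,\cdot)=O(D_0)$. The same argument, with $w'$, applies to $\psi$. Therefore $(\Xi,\Pi)(t_1)$ lies within $CD_0$ of a function of total variation at most $CDL$. Apply Lemma \ref{bv} with $\delta=D_0$ and $\Gamma=CLD/D_0$.
\end{proof}

Applying this lemma after every unit of time would cost $T^2$ in the exponent. A recursion over time scales reduces the cost to almost $T$.

\begin{proposition}\label{cover}
For each $\ep>0$ there is $C_\ep\ge1$ such that the following holds with $K=C_\ep T^\ep$. Suppose that a family has diameter at most $D$ at time $0$, where $0<KD\le1/2$. Then it can be divided into at most $D^{-C_\ep T^{1+\ep}}$ subfamilies of diameter at most $KD$ throughout $[0,T]$.
\end{proposition}

\begin{proof}
Fix an integer $P\ge\max(2,C_1^{1/\ep})$. We prove the following by induction on $j\ge0$.

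\begin{quote}
On any interval of length at most $P^j$, a family of initial diameter at most $D$, with $C_1^{j+1}D\le1/2$, can be divided into at most $D^{-\nu_j}$ subfamilies of diameter at most $C_1^{j+1}D$ throughout the interval.
\end{quote}

For $j=0$ this is Lemma \ref{step}(1), with $\nu_0=0$. To pass from $j$ to $j+1$, cut the interval $[t_0,t_1]$ into $P$ pieces of length at most $P^j$, and treat them in order. Suppose that, at the beginning of a piece, each current subfamily has diameter at most $C_1D$, and has had diameter at most $C_1^{j+2}D$ since time $t_0$.

First apply the induction hypothesis with $C_1D$ in place of $D$. This keeps the diameters below $C_1^{j+2}D$ during the piece. Then apply Lemma \ref{step}(2) on the whole interval from $t_0$ to the end of the piece, with initial diameter $D$. This brings the diameters back to at most $C_1D$. We may therefore take
\[
\nu_{j+1}=P\big(\nu_j+CC_1^{j+2}P^{j+1}\big).
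\]
Since $C_1\ge2$, this gives $\nu_j\le CP(C_1P)^j$.

Finally, take the least $j$ with $P^j\ge T$. Then $P^j\le PT$ and $C_1^j\le(PT)^\ep$.
\end{proof}

\section{An Interaction Estimate for Three Solutions}\label{sec5}

\subsection{The Perturbed Solutions}

Fix the datum of Theorem \ref{th2}, and let $1\le T\le n$. The data $(v_0,u_0+\Theta_n^z,S)$ satisfy the hypothesis of Theorem \ref{th3} uniformly in $n$ and $z$. Choose $C_*$ accordingly, and let
\[
\cG=\{z\in[0,1]^n:\text{the solution with datum }(v_0,u_0+\Theta^z_n,S)\text{ is controlled on }[0,T]\}.
\]
By Lemma \ref{closed}, $\cG$ is closed. By Theorem \ref{th3},
\begin{equation}\label{out}
T_*\le T+1\qquad\text{for }z\notin\cG .
\end{equation}
We identify points of $\cG$ with solutions. Since $\int\chi=0$, Section \ref{sec4} applies to them. Write $\dist=\max_{0\le t\le T}\dist_t$.

Let $\varrho=\|\chi\|_{L^1}\,n^{-2-\alpha}$. The initial sound speed $c_0$ does not depend on $z$. Define a metric on $[0,1]^n$ by
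\[
d(z,z')=\int_\T c_0^{-1/2}\,|\Theta_n^{z'}-\Theta_n^z|\dd x .
\]
There is $\delta_0=\delta_0(\gamma,M,\chi)>0$ such that
\begin{equation}\label{metrics}
\begin{aligned}
\delta_0\varrho|z-z'|_1&\le d(z,z')\le C\varrho|z-z'|_1,\\
\delta_0\varrho|z-z'|_\infty&\le\dist_0(z,z')\le\varrho|z-z'|_\infty .
\end{aligned}
\end{equation}

\begin{definition}
Let $\lambda>0$ and $z,z'\in\cG$. Let $A_{zz'}$ be the function $A$ of Section \ref{sec4}, with reference solution $z$ and second solution $z'$. We set
\[
\Psi(z,z')=\frac1T\int_0^T\!\!\int_\T\big(|A_{zz'}|-\lambda\big)_+\dd x\dd t .
\]
\end{definition}

By Lemma \ref{step}(1), \eqref{interp} and \eqref{metrics}, both $\dist$ and $\Psi$ are continuous on $\cG^2$.

\subsection{An Approximate Triangle Inequality}

\begin{proposition}\label{tri}
Let $z,z',z''\in\cG$ have mutual distances $\dist\le D\le1$. Then
\begin{gather}
d(z,z')-\lambda-CDT\le\Psi(z,z')\le d(z,z')+CDT,\label{t1}\\
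\Psi(z,z'')\le\Psi(z,z')+\Psi(z',z'')+CDT+\frac{CnD^2}{T\lambda^2}.\label{t2}
\end{gather}
\end{proposition}

\begin{proof}
Take $z$ as the reference. Let $f$ and $G$ be the functions $w$ given by Proposition \ref{red} for $z'$ and $z''$, and let $g=G-f$. The sound speeds of $z$ and $z'$ differ by $O(\sqrt D)$, so
\[
f=A_{zz'}+O(D),\qquad g=A_{z'z''}+O(D),\qquad G=A_{zz''}+O(D).
\]
By \eqref{burg}, each of $f,g,G$ solves a continuity equation with source $O(D)$. The respective velocities are
\[
b_f=c+\frac q2f,\qquad b_g=c+\frac q2(f+G),\qquad b_G=c+\frac q2G .
\]
The Lipschitz functions $|f|,|g|,|G|$ solve the same equations almost everywhere, again with sources $O(D)$. Hence their integrals over $\T$ change by at most $CDT$ on $[0,T]$.

Since $\|A_{zz'}(0)\|_{L^1}=d(z,z')$, this proves \eqref{t1}. Together with \eqref{metrics} and $T\le n$, it also gives
\begin{equation}\label{mass}
\|f(t)\|_{L^1}+\|g(t)\|_{L^1}\le CnD .
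\end{equation}

\noindent{\bf Step 1: A transported primitive of $G$.} Let $\Phi_t$ be the flow of $b_G$, let $J=\pa_y\Phi_t>0$, and let $s_G$ be the source in the equation for $G$. Put
\[
\mathcal E(y)=\int_0^T|s_G(t,\Phi_t(y))|\,J(t,y)\dd t,\qquad
G_1=\sgn G(0,\cdot)\,\big(|G(0,\cdot)|-\mathcal E\big)_+ .
\]
Then $\int_\T\mathcal E\le CDT$, and $|G(t,\Phi_t(y))J-G(0,y)|\le\mathcal E(y)$. So $G_1(y)$ lies between $0$ and $G(t,\Phi_t(y))J$ for every $t\in[0,T]$.

Let $I_i=[(i-1)/n,i/n]$. The function $\Theta_n^{z''}-\Theta_n^z$ has mean zero on $I_i$, and its $L^1(I_i)$ norm is at most $CD$ by \eqref{metrics}. Since $c_0$ is Lipschitz,
\[
\int_{I_i}|G(0,\cdot)|\le CD,\qquad\Big|\int_{I_i}G(0,\cdot)\Big|\le\frac{CD}n,\qquad\text{and so}\qquad\sum_i\Big|\int_{I_i}G_1\Big|\le CDT .
\]
On each $I_i$, multiply either the positive or the negative part of $G_1$ by a constant in $[0,1]$, so that the result $G_2$ has mean zero on $I_i$. Then $\|G_2\|_{L^1}\ge\|G(0)\|_{L^1}-CDT$.

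Define $\zeta(t,\Phi_t(y))=\int_0^yG_2$. This function is periodic and Lipschitz, its derivative $\zeta_x$ lies between $0$ and $G$ almost everywhere, and
\begin{equation}\label{zeta}
\zeta_t+b_G\zeta_x=0,\qquad|\zeta|\le CD,\qquad\int_\T\big(|G|-|\zeta_x|\big)\dd x\le CDT .
\end{equation}

\noindent{\bf Step 2: The interaction functional.} We have $b_g-b_G=qf/2$ and $b_f-b_G=-qg/2$. Therefore
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\T(|g|-|f|)\,\zeta\dd x
&=\frac12\int_\T q\,\big(|g|f+|f|g\big)\,\zeta_x\dd x+O(D^2)\\
&=\int_\T q\,(fg)_+|\zeta_x|\dd x+O(D^2).
\end{align*}
Indeed, $|g|f+|f|g$ vanishes when $fg\le0$, and it equals $2fg\sgn G$ when $fg>0$. Integrating in time and using \eqref{mass} and \eqref{zeta}, we obtain
\begin{equation}\label{inter}
\int_0^T\!\!\int_\T(fg)_+|\zeta_x|\dd x\dd t\le CnD^2 .
\end{equation}

\noindent{\bf Step 3: A pointwise inequality.} Let
\[
\Delta=(|G|-\lambda)_+-(|f|-\lambda)_+-(|g|-\lambda)_+ .
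\]
If $fg\le0$ or $|G|\le\lambda$, then $\Delta\le0$. Otherwise $\Delta\le|G|$, and also $\Delta\le\min(|f|,|g|)\le2fg/|G|$. Average these two bounds with the weights $1-|\zeta_x|/|G|$ and $|\zeta_x|/|G|$. In all cases we get
\[
\Delta\le|G|-|\zeta_x|+2\lambda^{-2}(fg)_+|\zeta_x| .
\]
Integrate this inequality and use \eqref{zeta} and \eqref{inter}. This proves \eqref{t2}.
\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th1}}\label{sec6}

\subsection{Choice of Parameters}

Let $\ep>0$ satisfy $\alpha+9\ep\le1$. From now on constants may depend on $\alpha$ and $\ep$, and $n$ is large. Set
\begin{gather*}
T=n^{\alpha+4\ep},\qquad\lambda=\frac{\delta_0n\varrho}6,\qquad\Lambda_0=n^{1-3\ep},\\
N=2\lceil n^\ep\rceil,\qquad r_j=(2/N)^j\quad\text{for }0\le j\le\ell:=\lceil2/\ep\rceil .
\end{gather*}
Let $K\le Cn^\ep$ be the constant of Proposition \ref{cover}.

\begin{definition}
A \emph{cluster of level $j$} consists of a box $Q\subset[0,1]^n$ with sides at most $r_j$, and a Borel set $\cC\subset Q\cap\cG$ of positive measure whose diameter for $\dist$ is at most $K\varrho r_j$. We write
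\[
\Lambda(\cC)=\log\frac{|Q|}{|\cC|},\qquad\overline\Psi(\cC)=\frac1{|\cC|^2}\iint_{\cC^2}\Psi .
\]
\end{definition}

We record three facts.

\begin{itemize}
\item[(a)] If $Q$ has sides at most $r_j$, then every Borel subset of $Q\cap\cG$ is, up to a null set, a disjoint union of at most $\mathrm e^{\Lambda_0}$ clusters of level $j$ with box $Q$.

This follows from Proposition \ref{cover} with $D=\varrho r_j$, because $CT^{1+\ep}\log n\le\Lambda_0$. The pieces can be taken Borel, since closures have the same diameter.

\item[(b)] In a cluster of level $j$, the error terms in \eqref{t1} and \eqref{t2} are at most
\[
E_j:=C\varrho r_j\sqrt{n\Lambda_0}.
\]
Indeed, for $D=K\varrho r_j$ they are bounded by $C\varrho r_j\big(KT+n^{1+\alpha}K^2/T\big)\le C\varrho r_j\,n^{1-2\ep}$.

\item[(c)] In a cluster of level $\ell$ we have $\Psi=0$.

Indeed, \eqref{interp} gives $|A|^2\le CK\varrho n^{-2}$, whereas $\lambda^2\ge C^{-1}\varrho n^{-\alpha}$.
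\end{itemize}

\subsection{Induction on Scales}

\begin{proposition}\label{ind}
Every cluster of level $j$ satisfies
\begin{equation}\label{claim}
\overline\Psi(\cC)\le\beta_j\,\varrho r_j\sqrt{n\big(\Lambda(\cC)+\Lambda_0\big)},
\end{equation}
where $\beta_\ell=0$ and $\beta_j=12\beta_{j+1}+CN$. In particular, $\beta_0\le CN$.
\end{proposition}

\begin{proof}
The case $j=\ell$ is (c). Assume \eqref{claim} at level $j+1$, and let $(\cC,Q)$ be a cluster of level $j$. Write
\[
\Lambda=\Lambda(\cC),\qquad Z=\varrho r_j\sqrt{n(\Lambda+\Lambda_0)},
\]
so that $E_j\le CZ$.

\medskip\noindent{\bf Extension to the box.} For $z,z'\in Q$ define
\[
F(z,z')=\inf_{y,y'\in\cC}\big\{d(z,y)+\Psi(y,y')+d(y',z')\big\}.
\]
This function is $1$-Lipschitz for $d$ in each variable. By \eqref{metrics}, changing one pair $(z_i,z_i')$ changes $F$ by at most $C\varrho r_j$.

On $\cC$ we have $\Psi\le d+E_j$, and $\Psi$ satisfies the triangle inequality up to $E_j$. Applying the triangle inequality twice, we find
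\begin{gather}
F\le\Psi\le F+4E_j\quad\text{on }\cC^2,\label{F1}\\
F(z,z'')\le F(z,z')+F(z',z'')+3E_j\quad\text{for }z,z',z''\in Q.\label{F2}
\end{gather}

\noindent{\bf Nearby pairs.} Fix $k\in\{1,2\}$. The boxes $Q'$ of $\mathcal P_k$ have sides at most $r_{j+1}$. By (a), we can divide each $\cC\cap Q'$ into at most $\mathrm e^{\Lambda_0}$ clusters $\cC'$ of level $j+1$.

Choose one of all these clusters at random, with probability $|\cC'|/|\cC|$. Let $\nu$ be the law of two independent uniform points of it. Jensen's inequality gives
\[
\mathbb E\Lambda(\cC')=\sum_{\cC'}\frac{|\cC'|}{|\cC|}\log\frac{|Q'|}{|\cC'|}\le\log\sum_{\cC'}\frac{|Q'|}{|\cC|}\le\Lambda+\Lambda_0 .
\]
On $\cC'\times\cC'$ we have $\mathrm d\nu/\mathrm d\mu_k=|Q|\,|Q'|/(|\cC|\,|\cC'|)$. Hence
\[
\mathcal H(\nu|\mu_k)=\Lambda+\mathbb E\Lambda(\cC')\le2\Lambda+\Lambda_0 .
\]
Now use Lemma \ref{marton}, then \eqref{F1}, and then the induction hypothesis together with the concavity of the square root:
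\[
\int F\dd\mu_k\le\int F\dd\nu+CZ\le\mathbb E\overline\Psi(\cC')+CZ\le\Big(\frac{2\sqrt2}N\beta_{j+1}+C\Big)Z .
\]

\noindent{\bf Independent pairs.} By \eqref{F2} and Lemma \ref{chain}, the mean of $F$ over $Q^2$ is at most $(12\beta_{j+1}+CN)Z$. The uniform law on $\cC^2$ has relative entropy $2\Lambda$ with respect to the uniform law on $Q^2$. By Lemma \ref{marton}, the means of $F$ over $\cC^2$ and over $Q^2$ therefore differ by at most $CZ$. Together with \eqref{F1}, this proves \eqref{claim}.
\end{proof}

\subsection{Shock Formation}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $|\cG|\ge\mathrm e^{-\Lambda_0}$. By (a), there is a cluster $\cC$ of level $0$, with box $[0,1]^n$, such that $\Lambda(\cC)\le2\Lambda_0$. Proposition \ref{ind} gives
\[
\overline\Psi(\cC)\le CN\varrho\sqrt{n\Lambda_0}\le C\varrho\,n^{1-\ep/2}.
\]
On the other hand, $|z-z'|_1$ has mean $n/3$ for independent uniform points of $[0,1]^n$. By Lemma \ref{marton}, its mean over $\cC^2$ is at least $n/3-\sqrt{2n\Lambda_0}$. Hence \eqref{metrics}, \eqref{t1} and (b) give
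\[
\overline\Psi(\cC)\ge\delta_0\varrho\Big(\frac n3-\sqrt{2n\Lambda_0}\Big)-\lambda-E_0\ge\frac{\delta_0\varrho n}6-C\varrho\,n^{1-3\ep/2}.
\]
These two bounds are incompatible for large $n$.

Thus $|\cG|<\exp(-n^{1-3\ep})$. By \eqref{out}, $T_*\le n^{\alpha+4\ep}+1$ outside the closed set $\cG$. Since $\ep$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf Openness.} Suppose that data with $T_*=\infty$ converge in $C^1$ to a datum with $v_0>0$. By Theorem \ref{th3}, their solutions are controlled on every interval $[0,T]$, with a common constant. By Lemma \ref{closed}, the limit has $T_*=\infty$. Since $X\hookrightarrow C^1$, the shock-forming data are open in both (1) and (2).

\medskip\noindent{\bf Density.} Let $C^{1,\beta}\hookrightarrow X$, and choose $\alpha\in(\beta,1)$. If $S\in C^2$, Theorem \ref{th2} provides, for each large $n$, a point $z$ such that $(v_0,u_0+\Theta_n^z,S)$ forms a shock. Moreover $\|\Theta_n^z\|_X\le Cn^{\beta-\alpha}\to0$. This proves (1). For (2), first approximate the entropy in $X$ by a $C^2$ function.
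\end{proof}

\section{Conclusion and Discussion}

For variable entropy, Theorem \ref{th0} remains true for typical periodic data of any size, in every H\"older or Sobolev class of classical solutions below two derivatives. The equations are reversible, so for an open and dense set of data the solution breaks in both time directions.

We have not reached $C^2$, $H^2$ or $C^\infty$. The restriction $\alpha<1$ comes from the requirement $n^\alpha\ll T\ll n$: the ripple must break before the reflected waves have time to act on it. In the model \eqref{O} this restriction is real, since all data in $H^3(\R)$ with $1-3w_0''>0$ give global solutions \cite{GP}. This suggests that genericity in $C^\infty$, if it holds for the Euler equations, depends on the entropy profile and requires a different mechanism. We leave that question open.

\section*{Appendix}

{\bf Proof of Corollary \ref{co1}.} For each $\beta<\alpha$ the series converges in $C^{1,\beta}$, uniformly in the random parameters. The event $\{T_*=\infty\}$ is closed, by the openness argument above.

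Fix $j$ and condition on all $z^{(i)}$ with $i\ne j$. The datum then has the form $(v_0,\hat u_0+\delta\Theta_{2^j}^{z^{(j)}},S)$, where $\|\hat u_0\|_{C^1}$ is bounded independently of $j$ and of the conditioning. Apply Theorem \ref{th2} with $\delta\chi$ in place of $\chi$ and with $\ep=1/2$. By Fubini's theorem,
\[
\mathbb P(T_*=\infty)\le\exp(-2^{j/2})
\]
for all large $j$. So this probability is zero.

If $C^{1,\beta}\hookrightarrow X$ and $\alpha>\beta$, the law of the random series is a compactly supported probability measure on $X$. We have shown that each of its translates gives measure zero to the data with $T_*=\infty$. This is the definition of prevalence of the complementary set. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (1987).

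\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, 2013.

\bibitem{Bow} R. Bowen, Entropy-expansive maps, Trans. Amer. Math. Soc. 164 (1972).

\bibitem{Br} A. Bressan, Hyperbolic Systems of Conservation Laws, Oxford University Press, 2000.

\bibitem{C11} G. Chen, Formation of singularity and smooth wave propagation for the non-isentropic compressible Euler equations, arXiv:1105.0231.

\bibitem{C17} G. Chen, Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations, arXiv:1508.04337.

\bibitem{C19} G. Chen, Optimal density lower bound on nonisentropic gas dynamics, arXiv:1812.07379.

\bibitem{CCZ} G. Chen, G.-Q. G. Chen, S. Zhu, Formation of singularities and existence of global continuous solutions for the compressible Euler equations, arXiv:1905.07758.

\bibitem{CPZ} G. Chen, R. Pan, S. Zhu, Singularity formation for the compressible Euler equations, SIAM J. Math. Anal. 49 (2017); arXiv:1408.6775.

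\bibitem{CYZ} G. Chen, R. Young, Q. Zhang, Shock formation in the compressible Euler equations and related systems, arXiv:1205.4995.

\bibitem{Da} C. M. Dafermos, Hyperbolic Conservation Laws in Continuum Physics, 4th ed., Springer, 2016.

\bibitem{DG} C. De Lellis, F. Golse, A quantitative compactness estimate for scalar conservation laws, Comm. Pure Appl. Math. 58 (2005).

\bibitem{GP} R. Grimshaw, D. Pelinovsky, Global existence of small-norm solutions in the reduced Ostrovsky equation, arXiv:1210.6526.

\bibitem{HSY} B. R. Hunt, T. Sauer, J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{John} F. John, Formation of singularities in one-dimensional nonlinear wave propagation, Comm. Pure Appl. Math. 27 (1974).

\bibitem{KR} D. I. Ketcheson, G. Russo, Solitary wave formation in the compressible Euler equations, arXiv:2412.11086.

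\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang, P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964).

\bibitem{LY} T.-T. Li, W.-C. Yu, Boundary Value Problems for Quasilinear Hyperbolic Systems, Duke University Mathematics Series V, 1985.

\bibitem{Liu} T.-P. Liu, Development of singularities in the nonlinear waves for quasi-linear hyperbolic partial differential equations, J. Differential Equations 33 (1979).

\bibitem{MR} A. Majda, R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves I, Stud. Appl. Math. 71 (1984).

\bibitem{Ma} K. Marton, A simple proof of the blowing-up lemma, IEEE Trans. Inform. Theory 32 (1986).

\bibitem{Pego} R. L. Pego, Some explicit resonating waves in weakly nonlinear gas dynamics, Stud. Appl. Math. 79 (1988).

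\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979.

\bibitem{TY} B. Temple, R. Young, The nonlinear theory of sound, arXiv:2305.15623.

\end{thebibliography}

\end{document}
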